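\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Ecom}{E_{\mathrm{com}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Cohomology rings of classifying spaces for commutativity\\ in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

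\begin{abstract}
For every $n$ we compute the cohomology rings of $\Bcom U(n)$, $\Bcom SU(n)$ and $\Ecom U(n)$ with only the primes $p\le n/2$ inverted. At the other primes we also compute the mod $p$ cohomology rings and the Steenrod operations. For $n=3$ this gives the complete integral answer. More generally, we determine the $p$-adic cohomology rings of $\Bcom G_\one$ and $\Ecom G_\one$ for every compact connected Lie group $G$ with torsion-free fundamental group and every prime $p$ that divides the order of the Weyl group exactly once.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W=N/T$. Write $\Hom(\Z^k,G)_\one$ for the component of the trivial tuple in the space of commuting $k$-tuples in $G$. As $k$ varies these form a simplicial subspace of the nerve of $G$, whose realization $\Bcom G_\one$ was studied in \cite{ACT,AG}. The homotopy fiber of the inclusion $\iota\colon\Bcom G_\one\to BG$ is denoted $\Ecom G_\one$. For $U(n)$ and $SU(n)$ the spaces of commuting tuples are connected, and the subscript is dropped.

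At primes not dividing $|W|$ the conjugation map $G/T\times_WBT\to\Bcom G_\one$ is a cohomology isomorphism, so the cohomology is a ring of $W$-invariants \cite{Baird,ACT,AG}. Much less is known at the remaining primes. Antol\'in-Camarena, Gritschacher and Villarreal \cite{AGV} found the integral and mod $2$ cohomology rings and the Steenrod squares for $U(2)$, $SU(2)$ and $SO(3)$, as well as for the disconnected group $O(2)$. The stable groups $U$ and $SU$ are treated in \cite{Gr1}. The mod $2$ and mod $3$ Betti numbers of $\Ecom U(3)$ are the subject of \cite{Jana}; see Remark \ref{rem:jana}.

\paragraph*{Summary of the main results.}
Our first theorem extends all three parts of \cite[Theorems 1.1 and 4.1]{AGV} from $n=2$ to arbitrary $n\ge2$. Put
\[
\Lambda=\Z\bigl[1/\lfloor n/2\rfloor!\bigr],\qquad R_n=\Lambda[x_1,\dots,x_n,y_1,\dots,y_n]^{\Sigma_n},
\]
where the variables have degree $2$ and $\Sigma_n$ permutes the pairs $(x_i,y_i)$. Note that $\Lambda=\Z$ for $n\le3$. For $f\in R_n$ and a prime $p\le n$, let $f_p(x,y,t)$ be the result of substituting
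\[
x_i=x,\qquad y_i=y+(i-1)t\qquad(1\le i\le p)
\]
and leaving the other variables alone. Let $A_n\subset R_n$ be the subring of those $f$ for which
\begin{equation}\label{eq:cong}
f_p(x+t,y,t)\equiv f_p(x,y,t)\pmod p
\end{equation}
for all primes $n/2<p\le n$. It contains the elementary symmetric functions $b=(b_1,\dots,b_n)$ of the $y_i$ and $c=(c_1,\dots,c_n)$ of the $x_i+y_i$.

We write $H(A;a_1,\dots,a_k)$ for the Koszul homology ring, that is, the homology of $A\otimes\bigwedge(\varepsilon_1,\dots,\varepsilon_k)$ with $d\varepsilon_i=a_i$ and $\deg\varepsilon_i=\deg a_i-1$.

\begin{theorem}\label{thm:un}\leavevmode
\begin{enumerate}
\item The conjugation-equivariant cohomology ring $H^*_{U(n)}(\Bcom U(n);\Lambda)$ is $A_n$, and there are isomorphisms of graded rings
\begin{align*}
H^*(\Bcom U(n);\Lambda)&\cong H(A_n;b),\\
H^*(\Bcom SU(n);\Lambda)&\cong H(A_n;b,c_1),\\
H^*(\Ecom U(n);\Lambda)&\cong H(A_n;b,c).
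\end{align*}
The $c_i$ correspond to the pullbacks of the Chern classes along $\iota$.
\item For a prime $p>n/2$, the three $\F_p$-cohomology rings are given by the same formulas with $A_n/p$ in place of $A_n$.
\item For $n/2<p\le n$, the map
\[
f\longmapsto\Bigl(f,\ \frac{f_p(x+t,y,t)-f_p(x,y,t)}{pt}\Bigr)\bmod p
\]
embeds $A_n/p$ additively in a sum of two polynomial rings. It carries the total reduced power (the total square if $p=2$) to the substitution $z\mapsto z+z^p$ in every variable $z$. The reduced powers on the rings in (2) are the ones induced on Koszul homology, viewed as $\Tor$ over $\F_p[b,c]$. The Bockstein is that of the Koszul complex.
\end{enumerate}
\end{theorem}

The Koszul homology can be evaluated: all $p$-torsion has order $p$, and Theorem \ref{thm:series} gives its Poincar\'e series in closed form. Remark \ref{rem:n2} recovers the presentations of \cite{AGV}. In the next case the result is as follows.

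\begin{theorem}\label{thm:u3}\leavevmode
\begin{enumerate}
\item $H^*(\Bcom U(3);\Z)\cong A_3/(b_1,b_2,b_3)$. Its torsion subgroup is a graded $\F_3$-vector space with Poincar\'e series $(s^8+s^{10})/(1-s^6)$.
\item $H^*(\Bcom SU(3);\Z)\cong A_3/(b_1,b_2,b_3,c_1)\oplus\F_3[c_3]\{\xi_9,\xi_{11}\}$, with $\deg\xi_i=i$. The second summand is a square-zero ideal on which $f\in A_3$ acts as $f_3(x,0,0)\in\F_3[x^3]=\F_3[c_3]$. The torsion subgroup is a graded $\F_3$-vector space with Poincar\'e series $(2s^8+s^9+2s^{10}+s^{11})/(1-s^6)$.
\item The nonzero integral cohomology groups of $\Ecom U(3)\simeq\Ecom SU(3)$ have the following numbers of cyclic summands.
\[
\begin{array}{c|cccccccccc}
\text{degree}&0&4&6&8&9&10&11&12&13&14\\ \hline
\Z&1&1&2&1&0&0&0&1&0&0\\
\Z/2&0&0&0&0&0&1&0&1&0&1\\
\Z/3&0&0&0&2&1&3&3&2&2&1
\end{array}
\]
\end{enumerate}
\end{theorem}

The condition $n/2<p\le n$ says that $p$ divides $n!$ exactly once, and the method applies to other groups under the corresponding condition.

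\begin{theorem}\label{thm:general}
Let $G$ be a compact connected Lie group with torsion-free fundamental group, and let $p$ be a prime dividing $|W|$ exactly once. Then the graded rings $H^*(\Bcom G_\one;\Z_p)$ and $H^*(\Ecom G_\one;\Z_p)$ are given by the Koszul homology formulas of Theorem \ref{thm:koszul}, or by Proposition \ref{prop:g2} if $p=3$ and $G$ has a factor $G_2$. In both rings the torsion is killed by $p$, and the product of any two torsion classes is zero.
\end{theorem}

One would like the integral answer for all $n$, and we do not obtain it. The range $n<2p$ is exactly the range in which (\ref{eq:cong}) describes the equivariant cohomology at $p$; see Remark \ref{rem:sharp}. Nor do we find a decomposition of $\Ecom SU(n)$ like that of $\Ecom SU(2)$ in \cite{AGV}.

\begin{question}
What is $H^*(\Bcom U(n);\Z_{(p)})$ for $n\ge2p$? Is the equivariant cohomology free of $p$-torsion for all $n<p^2$?
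\end{question}

\paragraph*{Methods and related work.}
We start from a $p$-local version of the pushout square of \cite[Lemma 2.1]{AGV}. For commuting tuples in $U(p)$ and in its Lie algebra, the underlying Vietoris--Begle argument appears in \cite{GH} and \cite{AGG2}. Gritschacher and Hone \cite{GH} also use subgroups of type $A_{p-1}$, to detect torsion in $\Hom(\Z^k,G)_\one$. We then compute the equivariant cohomology and pass to ordinary cohomology by an Eilenberg--Moore argument. Gritschacher \cite{Gr2} proposes this route for commuting pairs in $U(n)$ and carries out the equivariant step for them. To collapse the spectral sequence and solve its extension problems we use Galois weights modulo $p-1$. This idea is taken from Cirici and Horel \cite{CH}; for rational coefficients see \cite{FW}.

\section{A homotopy pushout square for $\Bcom G_\one$}\label{sec:pushout}

Fix a prime $p$ dividing $|W|$ exactly once. In this section and the next, cohomology has coefficients in $\Z_{(p)}$, and $S=H^*(BT)$. Call $G$ \emph{standard} if the centralizer $L$ of some subtorus of $T$ is isomorphic to $U(p)\times T'$ with $T'$ a torus. The group $U(n)$ is standard for $p\le n<2p$, and almost every case reduces to a standard one.

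\begin{lemma}\label{lem:reduce}
Let $G_0$ satisfy the hypotheses of Theorem \ref{thm:general}, and if $p=3$ assume that it has no factor $G_2$. Then $G_0$ is a subgroup of a standard group $G$ with the same commutator subgroup. Moreover, any inclusion $G_0\subset G$ of compact connected Lie groups with the same commutator subgroup induces an equivalence $(\Ecom G_0)_\one\simeq\Ecom G_\one$.
\end{lemma}

\begin{proof}
Embed the center $Z(G_0)$ in a torus $T_0$ of rank at least $2$ and put $G=(G_0\times T_0)/Z(G_0)$. This group has center $T_0$ and simply connected commutator subgroup.

The simple factor whose Weyl group has order divisible by $p$ is classical, or $E_6$ with $p=5$, or $E_7$ with $p=5,7$, or $E_8$ with $p=7$. In each case the Dynkin diagram contains $A_{p-1}$. The corresponding Levi subgroup $L$ inherits a connected center $Z$ and a simply connected commutator subgroup, so $L=(SU(p)\times Z)/\mu_p$. Since $SL_m(\Z)$ is transitive on $\F_p^m\setminus0$ for $m\ge2$, we can write $Z=S^1\times T'$ so that $\mu_p$ is embedded in $S^1$ in the usual way; compare \cite[\S4]{GH}. Then $L\cong U(p)\times T'$.

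Both groups in the last statement are finitely covered by the product of their common commutator subgroup with a torus. Torus factors do not change $\Ecom(-)_\one$, and neither do finite covers \cite[Lemma 6.5]{AGV}.
\end{proof}

From now on $G$ is standard. Let $Z=S^1\times T'$ be the center of $L$, and put
\[
N_L=N\cap L,\qquad W_L=N_L/T=\Sigma_p,\qquad N'=N\cap N(L),\qquad W'=N'/T=N_W(W_L).
\]
The group $\overline W=W'/W_L=N(L)/L$ has order prime to $p$, so every subgroup of order $p$ of $W'$ lies in $W_L$. The fixed space of such a subgroup in the Lie algebra of $T$ is the Lie algebra of $Z$. Hence the subgroup determines $L=C_G(Z)$, and consequently
\begin{equation}\label{eq:strong}
W'\cap gW'g^{-1}\text{ has order prime to $p$ for all }g\in W\setminus W'.
\end{equation}

\begin{proposition}\label{prop:pushout}
In the $G$-equivariant square
\[
\xymatrix{G\times_{N'}BZ\ar[r]\ar[d]&G\times_NBT\ar[d]\\ G\times_{N(L)}BZ\ar[r]&\Bcom G_\one}
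\]
defined by inclusions and conjugation, the map from the double mapping cylinder to $\Bcom G_\one$ is a $\Z_{(p)}$-cohomology isomorphism.
\end{proposition}

We deduce this from the following lemma, which will be used again later.

\begin{lemma}\label{lem:transfer}
Let $W_L\subset V\subset W$ be a subgroup and let $V'=V\cap W'$. Let $\cG'\subset\cG$ be the preimages of $V'\subset V$ in $N$, or in $T\rtimes N$, and let $\cG^0$ be their identity component. Then $H^*(B\cG)$ is concentrated in even degrees, and its quotient by torsion is $H^*(B\cG^0)^V$. Restriction to $H^*(B\cG')$ is injective, and it is bijective on torsion subgroups.
\end{lemma}

\begin{proof}
Suppose first that $V=W_L$. This group permutes the monomial basis of $H^*(B\cG^0)$, and a monomial is either fixed or has a stabilizer of order prime to $p$. Also $H^*(B\Sigma_p)=\Z_{(p)}[v]/(pv)$ with $\deg v=2p-2$. So the Serre spectral sequence of $B\cG\to B\Sigma_p$ is concentrated in even degrees and collapses. This proves the first assertion for $W_L$. Since $[V:W_L]$ is prime to $p$, the transfer gives it for all $V$, together with the injectivity.

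By the double coset formula, the endomorphism $\mathrm{res}\circ\mathrm{tr}$ of $H^*(B\cG')$ is the identity plus maps that factor through the cohomology of the groups $\cG'\cap g\cG'g^{-1}$ with $g\notin\cG'$. By (\ref{eq:strong}) these groups have torsion-free cohomology. Hence $\mathrm{res}\circ\mathrm{tr}$ is the identity on torsion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pushout}]
The square is the realization of a square of proper simplicial spaces, so it suffices to work in each simplicial degree $k$. There the spaces are compact and semialgebraic. By the Vietoris--Begle theorem, it is enough to show that the double mapping cylinder of the fibers over each tuple in $\Hom(\Z^k,G)_\one$ is acyclic.

Such a tuple lies in a maximal torus \cite{Baird}, which we may take to be $T$. Let $K$ be the identity component of its centralizer and $V$ the Weyl group of $K$. The three fibers are the space of maximal tori $T_1\subset K$, the space of conjugates $L_1$ of $L$ contained in $K$, and the space of pairs $T_1\subset L_1\subset K$. If $p\nmid|V|$, the last two are empty and the first is $(K/T)/V$, which is acyclic.

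Suppose that $p$ divides $|V|$. After conjugating the tuple by an element of $N$, we may assume that $V\cap W_L$ contains a $p$-cycle. The group $K\cap L=C_K(Z)$ is connected, so its Weyl group $V\cap W_L$ is generated by transpositions. Being transitive, it is all of $\Sigma_p$, and hence $L\subset K$. Any other $L_1$ is conjugate to $L$ in $K$. Indeed, we can conjugate it so that it contains $T$ and its Weyl group contains the same Sylow $p$-subgroup of $V$, and then it equals $L$. So the diagram of fibers is
\[
K/N_K(L)\longleftarrow K/(K\cap N')\longrightarrow K/(K\cap N).
\]
Call its double mapping cylinder $C$.

The Euler characteristic $[V:W_L]$ of $K/L$ is prime to $p$. By the Becker--Gottlieb transfer, $H^*(BK)$ is an additive summand of $H^*(BL)=S^{W_L}$. Comparing rationally gives $H^*(BK)=S^V$. Also $H^*(BN_K(L))=S^{V'}$. Together with Lemma \ref{lem:transfer}, this says that
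\[
0\to H^*(BK)\to H^*(B(K\cap N))\oplus H^*(BN_K(L))\to H^*(B(K\cap N'))\to0
\]
is exact. Thus $EK\times_KC\to BK$ is a cohomology isomorphism. As $BK$ is simply connected, $C$ is acyclic.
\end{proof}

\section{Equivariant cohomology of $\Bcom G_\one$}\label{sec:equivariant}

Let $Y=EG\times_G\Bcom G_\one$. The inclusion $\iota$ and the isomorphism $G\rtimes G\cong G\times G$, $(h,g)\mapsto(g,hg)$, give a map $Y\to BG\times BG$. The fiber of its first component is $\Bcom G_\one$, and the second component restricts to $\iota$ on this fiber. By Proposition \ref{prop:pushout} we may replace $Y$ by the double mapping cylinder of
\[
Y_Z=B(Z\rtimes N(L))\longleftarrow Y_0=B(Z\rtimes N')\longrightarrow Y_T=B(T\rtimes N).
\]

The identity component $T\times T$ of $T\rtimes N$ has cohomology ring $H^*(BT\times BT)=S\otimes S$. Let $x_1,\dots,x_p$ and $y_1,\dots,y_p$ be the Chern roots of $U(p)\subset L$ in the first and second factor. Then (\ref{eq:cong}) makes sense for $f\in S\otimes S$. Put
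\[
P=H^*(BG\times BG),\qquad R=(S\otimes S)^W\ \subset\ R'=(S\otimes S)^{W'}\ \subset\ R_L=(S\otimes S)^{W_L}.
\]
Let $A'\subset R'$ and $A_L\subset R_L$ be the subrings defined by (\ref{eq:cong}), and put $M=R'/A'$.

Given maps of commutative rings $B_1\to B_0\leftarrow B_2$, let $B_1\times^h_{B_0}B_2$ denote their homotopy pullback. This is the differential graded algebra $B_1\times B_2\to B_0$ whose differential is the difference of the two maps, with $B_1$ acting on $B_0$ from the left and $B_2$ from the right. Our algebraic model for $Y$ is
\[
\cD=R\times^h_{R'}A'.
\]
As a complex it is quasi-isomorphic to $R\to M$. If this map is onto, $\cD$ is quasi-isomorphic to the ring $R\cap A'$.

\begin{proposition}\label{prop:model}\leavevmode
\begin{enumerate}
\item The cohomology of $Y_T$, $Y_0$ and $Y_Z$ is even, and $H^*(Y_T)\times^h_{H^*(Y_0)}H^*(Y_Z)$ is quasi-isomorphic to $\cD$ as a differential graded $P$-algebra. In particular there are exact sequences
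\[
0\to H^{2m}(Y)\to R^{2m}\to M^{2m}\to H^{2m+1}(Y)\to0.
\]
\item $P$ is a polynomial ring and $R$ is a free $P$-module. The module $M$ is killed by $p$ and has projective dimension at most $2p-3$ over $P/p$.
\item The torsion submodule $J\subset H^*(Y_T)$ maps to $H^*(Y_0)/H^*(Y_Z)$ by a split injection of $P$-modules.
\end{enumerate}
\end{proposition}

\subsection{The subgroup $L$}

We first treat $\tilde Y_Z=B(Z\times L)$, $\tilde Y_0=B(Z\times N_L)$ and $\tilde Y_T=B(T\rtimes N_L)$. Let $\mathbb T=(S^1)^3\times T'\times T'$, and let $x,y,t$ be the Chern classes of its first three factors. All homomorphisms below are the identity on $T'\times T'$, which we omit from the formulas. Define $\varphi\colon\mathbb T\to Z\times T$ and $\tau\colon\mathbb T\to\mathbb T$ by
\[
\varphi(\lambda,\mu,z)=\bigl(\lambda,\ \mu\,\mathrm{diag}(1,z,\dots,z^{p-1})\bigr),\qquad\tau(\lambda,\mu,z)=(\lambda z,\mu,z).
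\]
Thus $\varphi^*f=f_p(x,y,t)$, and $\tau^*$ replaces $x$ by $x+t$.

Let $\Gamma\subset\mathbb T$ be the subgroup $z^p=1$. With $\zeta=e^{2\pi i/p}$ and $\sigma$ the cyclic permutation matrix, define
\[
\gamma\colon\Gamma\to Z\times N_L,\qquad\gamma(\lambda,\mu,\zeta^j)=(\lambda,\mu\sigma^j).
\]
The congruence (\ref{eq:cong}) comes from the following two facts:
\begin{equation}\label{eq:conj}
\gamma\text{ is conjugate to }\varphi|_\Gamma\text{ in }Z\times L,\qquad\gamma\text{ is conjugate to }\gamma\tau\text{ in }T\rtimes N_L.
\end{equation}
For the first, diagonalize $\sigma$. For the second, conjugate by the element $h=\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})^{\pm1}$ of the normal subgroup $T$, with the sign chosen so that $h\sigma h^{-1}\sigma^{-1}=\zeta$.

Put $Q=H^*(BT'\times BT';\F_p)$, so that $H^*(B\Gamma)/p=Q[x,y,t]$. In this ring put
\[
v=t^{p-1},\qquad u=y^p-vy,\qquad w=x^p-vx,\qquad D=Q[v,u,w]\ \subset\ O=Q[v,u,x].
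\]
The elements $1,x,\dots,x^{p-1}$ form a basis of $O$ over $D$, and of $Q[x,y,t]$ over its $\tau$-invariants $Q[w,y,t]$. Hence $D$ consists of the $\tau$-invariant elements of $O$, and $D\cap vO=vD$.

Write $\rho(f)=f_p\bmod p$. Since
\begin{equation}\label{eq:chern}
\prod_{i\in\F_p}(1+y+it)=1-v+u,\qquad\prod_{i\in\F_p}(1+x+y+it)=1-v+(u+w),
\end{equation}
we have $\rho(R_L)\subset O$, and $A_L=\{f\in R_L:\rho(f)\in D\}$. Expanding binomially gives
\begin{equation}\label{eq:sums}
\sum_{i\in\F_p}(y+it)^l=\begin{cases}0&0\le l\le p-2,\\-v&l=p-1,\\-v^2&l=2p-2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:L}
The map $\gamma^*$, reduced mod $p$, identifies the torsion subgroups of $H^*(\tilde Y_T)$ and $H^*(\tilde Y_0)$ with $vD$ and $vO$. There is an exact sequence
\[
0\to A_L\to H^*(\tilde Y_T)\times H^*(\tilde Y_Z)\to H^*(\tilde Y_0)\to0
\]
whose first map is a ring homomorphism lifting $A_L\subset R_L$. The map $\rho$ induces $R_L/A_L\cong vO/vD$.
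\end{lemma}

\begin{proof}
Consider the spectral sequence in the proof of Lemma \ref{lem:transfer}. The monomials fixed by $\Sigma_p$ are generated, apart from the variables of $Q$, by $x_1\cdots x_p$ and $y_1\cdots y_p$. These two lift to Euler classes of monomial representations, which $\gamma^*$ sends to $w$ and $u$. The generator of $H^{2p-2}(B\Sigma_p)$ has order $p$ and can be chosen to map to $t^{p-1}$. This identifies the torsion of $H^*(\tilde Y_T)$ with $vD$. The same argument applies to $\tilde Y_0$ and gives $H^*(\tilde Y_0)=H^*(\tilde Y_Z)\oplus vO$.

Let $\delta\colon H^*(\tilde Y_T)\to vO$ be restriction followed by projection. On torsion it is the inclusion $vD\subset vO$. Let $\alpha\in H^*(\tilde Y_T)$ have image $f\in R_L$, and write its restriction to $\tilde Y_0$ as $\beta+\delta(\alpha)$. The classes $\alpha$ and $\beta$ agree on $B(Z\times T)$. So the first half of (\ref{eq:conj}) gives $\gamma^*\beta=\rho(f)$, and
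\[
\gamma^*\alpha=\rho(f)+\delta(\alpha)\in O.
\]
By the second half of (\ref{eq:conj}) this element is $\tau$-invariant. Therefore $\delta(\alpha)\equiv-\rho(f)$ modulo $D$. It follows that $\ker\delta$ maps isomorphically onto $A_L$, and that $\rho$ embeds $R_L/A_L$ in $vO/vD$.

It remains to show that this embedding is onto, since then $\delta$ is onto as well. By (\ref{eq:chern}), $\rho$ maps $H^*(BL\times BL)$ onto $D$, so the image is a $D$-submodule. By (\ref{eq:sums}) it contains $\rho(\sum_{i\le p}x_i^ay_i^{p-1})=-vx^a$ for every $a$.
\end{proof}

The next proof is a depth argument in the style of Ellingsrud and Skjelbred \cite{ES}.

\begin{lemma}\label{lem:free}
$R_L$ is free over $H^*(BL\times BL)$.
\end{lemma}

\begin{proof}
We may assume $L=U(p)$. Then $H^*(BL\times BL)$ is regular of dimension $2p+1$, and $S\otimes S$ is free over it. The modules $H^i=H^i(\Sigma_p;S\otimes S)$ are thus the cohomology of a complex of free modules in degrees $\ge0$. Tensoring this complex with the residue field gives a spectral sequence with terms $\Tor_j(H^i,\F_p)$ in total degree $i-j$, whose abutment vanishes in negative degrees.

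So $\Tor_1(R_L,\F_p)$ must be killed by differentials from the groups $\Tor_{i+2}(H^i,\F_p)$ with $i>0$. If $i>0$ and $H^i\ne0$, then $i\ge2p-2$ and $H^i\cong\F_p[x_1\cdots x_p,\,y_1\cdots y_p]$. This module has depth $2$, hence projective dimension $2p-1<i+2$. Therefore $\Tor_1(R_L,\F_p)=0$.
\end{proof}

\subsection{The group $G$}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Taking $\overline W$-invariants is exact, and it turns the cohomology of $\tilde Y_0$ and $\tilde Y_Z$ into that of $Y_0$ and $Y_Z$. Put $B'=H^*(\tilde Y_T)^{\overline W}$ and consider
\[
H^*(Y_T)\times^h_{H^*(Y_0)}H^*(Y_Z)\longleftarrow H^*(Y_T)\times^h_{B'}A'\longrightarrow R\times^h_{R'}A'.
\]
The left map is a quasi-isomorphism by Lemma \ref{lem:L}. The right map divides out the torsion of $H^*(Y_T)$ and of $B'$, so it is a quasi-isomorphism by Lemma \ref{lem:transfer}. With the Mayer--Vietoris sequence this proves (1).

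The map in (3) is $(vD)^{\overline W}\subset(vO)^{\overline W}$. To split it, average a $D$-linear retraction $vO\to vD$ over $\overline W$.

The case $K=G$ of the proof of Proposition \ref{prop:pushout} shows that $H^*(BG)$ is torsion free. Hence it is polynomial \cite{Borel}, and $H^*(BL\times BL)$ is free over $P$. The module $R$ is a summand of $R_L$, so it is free by Lemma \ref{lem:free}. Finally, $M$ is a summand of $vO/vD$, which is free over $D$. If $G$ has rank $\ell$, then $D$ is a polynomial ring in $2\ell-(2p-3)$ variables, finite over the polynomial ring $P/p$ in $2\ell$ variables. The Auslander--Buchsbaum formula completes (2).
\end{proof}

\section{Cohomology of $\Bcom G_\one$ and $\Ecom G_\one$}\label{sec:collapse}

Let $G$ be standard, and let $G_0\subset G$ be a closed connected subgroup containing the commutator subgroup. Pull back polynomial generators of $H^*(BG)$ along the first and second projection to obtain sequences $b$ and $c$ in $P$. Let $\chi$ be the sequence of Chern classes of a basis of characters of $G/G_0$, pulled back along the second projection.

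\begin{theorem}\label{thm:koszul}
Let $\Bbbk=\Z_p$. There are isomorphisms of graded rings
\[
H^*((\Bcom G_0)_\one;\Bbbk)\cong H(\cD\otimes\Bbbk;b,\chi),\qquad H^*((\Ecom G_0)_\one;\Bbbk)\cong H(\cD\otimes\Bbbk;b,c).
\]
The torsion in these rings is killed by $p$ and forms a square-zero ideal. If $R\to M$ is onto, the two isomorphisms also hold for $\Bbbk=\F_p$.
\end{theorem}

For a space $X$ over $BG\times BG$, let $Y^X$, $Y_T^X$, $Y_0^X$ and $Y_Z^X$ denote the homotopy pullbacks to $X$. By Lemma \ref{lem:reduce}, $Y^X$ is $(\Bcom G_0)_\one$ for $X=*\times BG_0$, and it is $(\Ecom G_0)_\one$ for $X=*$. In these cases $H^*(X)$ is $P/(b,\chi)$ and $P/(b,c)$. Both sequences are part of a system of polynomial generators of $P$. So the theorem asserts that
\[
H^*(Y^X;\Bbbk)\cong\Tor^P(\cD,H^*(X;\Bbbk)).
\]

\subsection{Weights}

Let $C^*$ denote cochains with $\Z_p$-coefficients, regarded as an $E_\infty$-algebra. Suppose that $X$ has finite type and that $H^*(X;\Z_p)$ is even and torsion free. Consider the diagram of cochain algebras of $Y_T$, $Y_0$, $Y_Z$, $BG\times BG$ and $X$. A \emph{weight automorphism} is an automorphism $\psi$ of this diagram which acts on $H^{2m}$ of each space as $q^m$, for some $q\in\Z_p^\times$ whose reduction generates $\F_p^\times$.

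\begin{lemma}\label{lem:galois}
A weight automorphism exists for $X=*$ and for $X=*\times BG_0$.
\end{lemma}

\begin{proof}
The diagram comes from inclusions of subgroups of $G\times G$. Their complexifications are algebraic subgroups defined over $\Q$ in the split form of $G\times G$. By the comparison of \'etale and singular cohomology for the classifying simplicial schemes \cite{Friedlander}, $\mathrm{Gal}(\overline\Q/\Q)$ acts on the diagram of cochain algebras. The cyclotomic character is onto, so some element $g$ acts on $H^2(BS^1;\Z_p)$ by a unit $q_0$ that generates $\F_p^\times$. It multiplies the $m$-th Chern class of a representation defined over $\Q$ by $q_0^m$.

Modulo torsion, each of our cohomology rings embeds in that of a split torus. The torsion embeds in $vD$ or $vO$. These are spanned by monomials in such Chern classes, since $-v$ is the Chern class $c_{p-1}$ of the permutation representation. So on $H^{2m}$ the map $q_0^{-m}g$ is the identity both on the torsion and modulo the torsion. The torsion is killed by $p$, so the $p$-th power of this map is the identity. Take $\psi=g^p$ and $q=q_0^p$.
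\end{proof}

Theorem \ref{thm:koszul} is now a special case of the following statement.

\begin{proposition}\label{prop:collapse}
Suppose that a weight automorphism $\psi$ exists. Let $\Bbbk=\Z_p$, or let $\Bbbk=\F_p$ and assume that $R\to M$ is onto. Write $\cT_i^{2m}$ for the part of $\Tor_i^P(\cD,H^*(X;\Bbbk))$ of internal degree $2m$, placed in total degree $2m-i$. Then
\[
H^*(Y^X;\Bbbk)\cong\bigoplus_{i,m}\cT_i^{2m}
\]
as graded rings, and $\psi$ acts on $\cT_i^{2m}$ as $q^m$. For $\Bbbk=\Z_p$ the torsion is killed by $p$ and has square zero.
\end{proposition}

\begin{proof}
\emph{The spectral sequence.} By the Eilenberg--Moore theorem,
\[
C^*(Y^X;\Bbbk)\simeq\bigl(C^*(Y_T)\times^h_{C^*(Y_0)}C^*(Y_Z)\bigr)\otimes^{\mathbb L}_{C^*(BG\times BG)}C^*(X)\otimes^{\mathbb L}\Bbbk.
\]
Filter each of the five cochain algebras on the right by its cohomological truncations $F_m=\tau^{\le2m}$, and form the pullback and the tensor product in filtered $E_\infty$-algebras. (See \cite[\S3]{Raksit} for this formalism.) The result is an increasing, exhaustive, multiplicative and $\psi$-invariant filtration with $F_{-1}=0$.

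All five algebras have even cohomology, so their associated graded algebras are their cohomology rings. Passing to the associated graded commutes with pullbacks and tensor products. By Proposition \ref{prop:model}(1) we obtain a convergent multiplicative spectral sequence with first page $\bigoplus\cT_i^{2m}$, on which $\psi$ acts as $q^m$. Its differentials go from position $(i,m)$ to $(i-2r-1,m-r)$, with $r\ge1$.

\emph{The range of $i$.} Abbreviate $\Tor_i^P(-,H^*(X;\Bbbk))$ to $\Tor_i(-)$. Since $R$ is free, $\cT_i\cong\Tor_{i+1}(M)$ for $i\ge1$, and there is an exact sequence
\begin{equation}\label{eq:les}
0\to\Tor_1(M)\to\cT_0\to\Tor_0(R)\to\Tor_0(M)\to\cT_{-1}\to0.
\end{equation}
For $\Bbbk=\Z_p$ we have $\Tor_i(M)=\Tor_i^{P/p}(M,H^*(X;\F_p))$, which vanishes for $i>2p-3$ by Proposition \ref{prop:model}(2). For $\Bbbk=\F_p$ it follows that $\Tor_i(M)=0$ for $i>2p-2$, and $\cT_{-1}=0$ by hypothesis. Thus $\cT_i=0$ outside an interval $I$ of $2p-2$ consecutive integers, namely
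\[
I=[-1,2p-4]\ \text{ for }\Z_p,\qquad I=[0,2p-3]\ \text{ for }\F_p.
\]
The groups $\cT_i$ with $i\ne0$ are killed by $p$, and so is the torsion of $\cT_0$.

\emph{Collapse and splitting.} The source of a nonzero differential would have $i\ge2$, and so be killed by $p$. Since differentials commute with $\psi$, we would have $q^r\equiv1$ mod $p$. Then $2r+1\ge2p-1$, which is too long for $I$. So the spectral sequence collapses.

In a fixed total degree, $m$ takes at most $p-1$ consecutive values, and the corresponding $q^m$ are distinct mod $p$. Hence each cohomology group is the direct sum of the eigenspaces of $\psi$, and the eigenspaces map isomorphically onto the filtration quotients. We identify them with the $\cT_i^{2m}$.

\emph{A square-zero ideal.} Let $\xi\in\cT_i^{2m}$, where either $i\ne0$, or $\Bbbk=\Z_p$ and $\xi$ is torsion. We claim that $\xi$ restricts to zero on $Y_T^X$.

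That space has a similar spectral sequence, with first page $\Tor_*(H^*(Y_T))=\Tor_*(J)\oplus\Tor_0(R)$. The image of $\xi$ on this page lies in $\Tor_i(J)$. It maps to zero in $\Tor_i(H^*(Y_0)/H^*(Y_Z))$, so it is zero by Proposition \ref{prop:model}(3). The restriction of $\xi$ is therefore a $q^m$-eigenvector in $F_{m-1}H^{2m-i}(Y_T^X;\Bbbk)$. On the filtration quotients of this group $\psi$ acts as $q^{m-r}$ with $1\le r\le i/2<p-1$. So $\psi-q^m$ is invertible on it, which proves the claim.

Thus $\xi$ comes from $H^*(Y^X,Y_T^X;\Bbbk)\cong H^*(Y_Z^X,Y_0^X;\Bbbk)$. The map $Y_0^X\to Y_Z^X$ is a bundle whose fiber $L/N_L$ has Euler characteristic $1$, so it is injective in cohomology. Hence every relative class maps to zero in $H^*(Y_Z^X;\Bbbk)$, and all products of relative classes vanish. So the product of two classes such as $\xi$ is zero. For $\Bbbk=\Z_p$ these classes span the torsion subgroup.

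\emph{Products.} Let $\xi\in\cT_i^{2m}$ and $\eta\in\cT_j^{2m'}$. If $i$ and $j$ are both nonzero, then $\xi\eta=0$ in cohomology, and hence also in the associated graded ring. Otherwise $i+j\in I$. The cup product has eigenvalue $q^{m+m'}$, so it lies in the summand $\cT_{i+j}^{2m+2m'}$. It therefore equals the product in the associated graded ring.
\end{proof}

\subsection{The group $G_2$ at the prime $3$}

One case of Theorem \ref{thm:general} is left. A simple factor $G_2$ is always a direct factor, and the complementary factor has Weyl group of order prime to $3$. By the K\"unneth theorem, that factor only contributes its torsion-free ring of invariants as a tensor factor. So it suffices to treat $G_2$.

\begin{proposition}\label{prop:g2}
Let $P$ and $\cD$ be those of $G=U(3)$ at $p=3$, and map $S^6=G_2/SU(3)$ to $BSU(3)$ in the usual way. The $\Z_3$-cohomology rings of $(\Bcom G_2)_\one$ and $(\Ecom G_2)_\one$ are the parts of $\Tor^P(\cD,H^*(X;\Z_3))$ of internal degree divisible by $4$, for $X=S^6\times BSU(3)$ and $X=S^6\times S^6$ respectively.
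\end{proposition}

\begin{proof}
Let $L_0=SU(3)\subset G_2$. Its normalizer is $L_0\rtimes\Z/2$, with $\Z/2$ acting by complex conjugation, and it contains the normalizer of the maximal torus.

Proposition \ref{prop:pushout} holds for each of the groups $G_2$ and $SU(3)$ with $L_0$ in the role of $L$. Indeed, a centralizer $K$ in that proof whose Weyl group has order divisible by $3$ is, up to conjugacy, $L_0$ or $G_2$. In the diagram of fibers the right arrow is the identity, and the left space is a point or $\mathbb{RP}^6$, so it is $\Z_{(3)}$-acyclic. Comparing the two squares shows that
\[
G_2\times_{N(L_0)}\Bcom L_0\longrightarrow(\Bcom G_2)_\one
\]
is a $\Z_{(3)}$-cohomology isomorphism.

The source is doubly covered by $G_2\times_{L_0}\Bcom L_0$, which is $Y^X$ for $X=S^6\times BSU(3)$. Taking homotopy fibers over $BG_2$ replaces $X$ by $S^6\times S^6$. The deck transformation is induced by complex conjugation and the antipodal map of $S^6$.

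On $H^{2m}$ of each of the five spaces it acts as $(-1)^m$, both on the torsion and modulo the torsion. It has order $2$ and the torsion is killed by $3$, so it acts as $(-1)^m$ on all of $H^{2m}$. It is thus a weight automorphism with $q=-1$. Apply Proposition \ref{prop:collapse} and take invariants.
\end{proof}

These rings are subrings of those in Proposition \ref{prop:collapse}, so their torsion has the stated properties. This completes the proof of Theorem \ref{thm:general}.

\section{Cohomology of $\Bcom U(n)$ and $\Bcom SU(n)$}\label{sec:unitary}

Let $n=p+r$ with $0\le r<p$. Put
\[
\nu=\begin{cases}1&n\le2p-2,\\2&n=2p-1,\ p\text{ odd},\\3&n=3,\ p=2,\end{cases}\qquad\mathcal E=\{r+1,\dots,n\}\setminus\{p,\ \nu(p-1)\}.
\]
The set $\mathcal E$ has $p-2$ elements. Let $\Phi_r(s)=\sum_{g\in\Sigma_r}s^{2(\mathrm{maj}\,g+\mathrm{maj}\,g^{-1})}$, where $\mathrm{maj}$ is the major index and $\Phi_0=1$. This is the rational Poincar\'e polynomial of $\Ecom U(r)$ \cite[Corollary 8.2]{AG}. Define
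\[
\mu(s)=s^{2p+1}\,\Phi_r(s)\sum_{a=0}^{p-2}s^{2a}\sum_{j=0}^{\nu-1}s^{2j(p-1)},\qquad\epsilon(s)=\prod_{k\in\mathcal E}(1+s^{2k-1}).
\]
For $n=p$ the factor $\epsilon$ is familiar from the cohomology of $U(p)/N$, computed by Guerra and Jana \cite{GJ}.

\begin{theorem}\label{thm:series}
For $p\le n<2p$, the $p$-torsion in the integral cohomology of each of the following spaces is a graded $\F_p$-vector space with the Poincar\'e series shown.
\begin{align*}
\Bcom U(n)&:\quad\frac{\mu\,(\epsilon-1)}{(1-s^{2p})\prod_{j=1}^r(1-s^{2j})}\\
\Bcom SU(n),\ n>p&:\quad\frac{\mu\,(\epsilon-1)}{(1-s^{2p})\prod_{j=2}^r(1-s^{2j})}\\
\Bcom SU(p)&:\quad\frac{\mu\,((1+s)\epsilon-1)}{1-s^{2p}}\\
\Ecom U(n)&:\quad\mu\,\bigl((1+s^{2\nu(p-1)-1})\epsilon^2-1\bigr)
\end{align*}
\end{theorem}

We prove this together with Theorems \ref{thm:un} and \ref{thm:u3}.

\subsection{The integral cohomology rings}

Take $G=U(n)$ and $L=U(p)\times(S^1)^r$. Then $\overline W=\Sigma_r$, $R=R_n\otimes\Z_{(p)}$, $P=\Z_{(p)}[b,c]$, and
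\[
M=\bigoplus_{a=1}^{p-1}Q^{\Sigma_r}[v,u,w]\cdot vx^a.
\]
Let $e_j$ and $e_j'$ be the elementary symmetric functions of the $y_i$ and of the $x_i+y_i$ with $i>p$. Put $u'=u+w$ and $D_0=\F_p[v,u,u',e,e']$.

As $r<p$, the ring $Q^{\Sigma_r}$ is free over $\F_p[e,e']$, with a basis counted by $\Phi_r$ as in characteristic zero. Hence $M$ is free over $D_0$, with a basis counted by $s^{2p}\Phi_r(s)\sum_{a=0}^{p-2}s^{2a}$. By (\ref{eq:chern}), $P$ acts through $D_0$ according to
\begin{equation}\label{eq:action}
1+\sum b_i=(1-v+u)\Bigl(1+\sum e_j\Bigr),\qquad1+\sum c_i=(1-v+u')\Bigl(1+\sum e_j'\Bigr).
\end{equation}

\begin{lemma}\label{lem:koszul}
Let $\varepsilon_k$ and $\varepsilon_k'$ have Koszul degree $1$ and total degree $2k-1$. Then
\begin{align*}
H(\F_p[v,u,e];b)&\cong\F_p[v]/(v^\nu)\otimes{\textstyle\bigwedge}(\varepsilon_k:k\in\mathcal E),\\
H(D_0;b,c)&\cong\F_p[v]/(v^\nu)\otimes{\textstyle\bigwedge}(\varepsilon_k,\varepsilon_k':k\in\mathcal E)\otimes{\textstyle\bigwedge}(\varepsilon'_{\nu(p-1)}).
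\end{align*}
\end{lemma}

\begin{proof}
Let $h_k=h_k(v,u)$ be the part of $(1-v+u)^{-1}$ of degree $2k$. By (\ref{eq:action}),
\[
e_k-h_k=b_k+\sum_{0<j<k}h_{k-j}b_j,
\]
where $e_k=0$ for $k>r$. So the sequence $b$ may be replaced by $(e_k-h_k)_{1\le k\le n}$. Its first $r$ terms eliminate the variables $e_j$, and leave the Koszul complex of $\F_p[v,u]$ on $h_{r+1},\dots,h_n$. Two of these elements are singled out:
\begin{itemize}
\item If $\nu=1$, they are $h_{p-1}=v$ and $h_p\equiv-u\pmod v$.
\item If $\nu=2$, they are $h_p=-u$ and $h_{2p-2}=v^2$.
\item If $\nu=3$, they are $h_2=u+v^2$ and $h_3=v^3$.
\end{itemize}
In each case $h_p,h_{\nu(p-1)}$ is a regular sequence with quotient $\F_p[v]/(v^\nu)$. The $h_k$ with $k\in\mathcal E$ vanish in this quotient for degree reasons. A change of basis replaces them by zero, so each contributes an exterior generator.

Treat $c$ in the same way. The element $h_p(v,u')$ eliminates $u'$, and the other $p-1$ elements $h_k(v,u')$ vanish in the resulting quotient $\F_p[v]/(v^\nu)$.
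\end{proof}

\begin{lemma}\label{lem:onto}
The map $R\to M$ is onto.
\end{lemma}

\begin{proof}
Its image is a module over $\Omega=\rho(R\cap A')$, a ring containing the image of $P$. Let $\pi_{a,l}=\sum_{i=1}^nx_i^ay_i^l$, and let $\pi'_{a,l}$ be the same sum over $i>p$. By (\ref{eq:sums}), $\Omega$ contains $\rho(\pi_{a,l})=\pi'_{a,l}$ for $l\le p-2$. Also by (\ref{eq:sums}), the images of $\pi_{a,p-1}$ and $\pi_{a,2p-2}$ in $M$ are $-vx^a$ and $-v^2x^a$.

Since $r<p$, the power sums $\pi'_{a,l}$ generate the ring $Q^{\Sigma_r}$. Each $y_i^r$ with $i>p$ is a combination of lower powers with coefficients $\pm e_j$. So $Q^{\Sigma_r}$ is generated by the $e_j$ and the $\pi'_{a,l}$ with $l<r$, and the latter lie in $\Omega$. By Lemma \ref{lem:koszul}, $\F_p[v,u,e]$ is generated over $\F_p[b]$ by $1,\dots,v^{\nu-1}$.

Now $M$ is a quotient of $v\,Q^{\Sigma_r}[v,u,x]$. It is therefore generated over $\Omega$ by the $v^jx^a$ with $1\le j\le\nu$ and $a\ge0$. This proves the lemma if $\nu\le2$.

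If $n=3$ and $p=2$, then $M=D_0\cdot vx$. By Lemma \ref{lem:koszul} it is generated over $P$ by $vx$, $v^2x$ and $v^3x$. Finally $v^3x=v^2x^2+v^2w$, which equals $v^2x^2$ in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}(1)]
At a prime $p>n$, the conjugation map identifies $H^*(Y;\Z_{(p)})$ with $R_n\otimes\Z_{(p)}$. This is free over $\Z_{(p)}[b,c]$, so the formulas hold at $p$ by the Eilenberg--Moore theorem, with no higher Koszul homology.

At a prime $n/2<p\le n$, Proposition \ref{prop:model}(1) and Lemma \ref{lem:onto} identify $H^*(Y;\Z_{(p)})$ with $A_n\otimes\Z_{(p)}$, and $\cD$ is quasi-isomorphic to this ring. In both cases the identification is restriction to $B(T\times T)$. Hence $H^*(Y;\Lambda)=A_n$.

For each of the three spaces $Y^X$, pullback gives a ring map from the zeroth Koszul homology to $H^*(Y^X;\Lambda)$. The higher Koszul homology is finite in each degree. Theorem \ref{thm:koszul} maps its $p$-part to the torsion of $H^*(Y^X;\Z_p)$, which is the $p$-torsion of $H^*(Y^X;\Lambda)$. The sum of these maps becomes a ring isomorphism after tensoring with $\Z_p$, for every $p>n/2$. All groups are finitely generated in each degree, so it is a ring isomorphism.
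\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
By Proposition \ref{prop:collapse}, (\ref{eq:les}) and Lemma \ref{lem:onto}, the $p$-torsion is the Koszul homology of $M$ in positive Koszul degrees, with total degree raised by one. Since $M$ is free over $D_0$, it suffices to know the Koszul homology of $D_0$.

For $\Ecom U(n)$ this is given by Lemma \ref{lem:koszul}. For $\Bcom U(n)$ it is $H(\F_p[v,u,e];b)\otimes\F_p[u',e']$. For $\Bcom SU(n)$ we add $c_1$ to the sequence. If $r>0$, then by (\ref{eq:action}) it eliminates $e_1'$. If $r=0$, it acts in the same way as $b_1$, and so contributes an exterior generator of degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u3}]
For $n=3$ and $p=2$ we have $\nu=3$, $\mathcal E=\emptyset$ and $\mu=s^5+s^7+s^9$. For $p=3$ we have $\nu=1$, $\mathcal E=\{1\}$ and $\mu=s^7+s^9$. Also $\Phi_3=1+s^4+2s^6+s^8+s^{12}$. The additive statements follow from Theorem \ref{thm:series}.

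In Koszul degree $i\ge1$, the $p$-part of the homology of $A_3$ is the homology of $M$ in degree $i+1$. For the sequence $b$ this vanishes at both primes. For $(b,c_1)$ it is nonzero only for $p=3$ and $i=1$. There it is
\[
\bigl(M/(v,u)M\bigr)\,\varepsilon_1\varepsilon_1'=\F_3[w]\{vx,vx^2\}\,\varepsilon_1\varepsilon_1',
\]
and $A_3$ acts on it through $\rho$.
\end{proof}

\begin{remark}\label{rem:n2}
For $n=2$, the ring $R_2$ is free over $\Z[b,c]$ on $1$ and $\pi=x_1y_1+x_2y_2$, and $A_2=\Z[b,c]\oplus(2,c_1-b_1)\pi$. Hence $H^*(\Bcom U(2);\Z)=\Z[c]\oplus(2,c_1)\pi$, with $\pi^2=0$. Setting $\eta_1=2\pi$ and $\eta_2=c_1\pi$ gives
\[
\Z[c_1,c_2,\eta_1,\eta_2]/(2\eta_2-c_1\eta_1,\ \eta_1^2,\ \eta_1\eta_2,\ \eta_2^2).
\]
This is the ring of \cite[Theorem 4.1]{AGV}. Its quotient by $c_1$ is the ring of \cite[Theorem 1.1]{AGV}.
\end{remark}

\begin{remark}\label{rem:sharp}
For $n\ge2p$, not every invariant polynomial satisfying (\ref{eq:cong}) comes from $H^*(Y;\Z_{(p)})$. Put $g_i=x_iy_i^{p-1}$ and $f=\sum_{i<j}g_ig_j$. Certainly $pf$ satisfies (\ref{eq:cong}). If it came from $Y$, its restriction to $U(p)\times U(p)$ would lie, $p$-locally, in $A_p\otimes A_p$.

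Let $M$ be the module for $U(p)$. We can write $R_p=U_1\oplus U_2$ with $A_p=U_1\oplus pU_2$, again $p$-locally. This shows that $f$ would map to zero in $M\otimes M$. But its image is $vx\otimes vx\ne0$.
\end{remark}

\begin{remark}\label{rem:jana}
The Betti numbers of $\Ecom U(3)$ listed in the arXiv version of \cite{Jana} differ from those implied by Theorem \ref{thm:u3}. In degree $4$ they equal $2$ at both primes, whereas $\Ecom U(3)$ is $3$-connected with $\pi_4\cong\Z$ by \cite{AG,AGG1}. The discrepancy appears to come from the stabilizer of a chain of tori of ranks $2$ and $3$. It is taken there to be $N$, but it is a subgroup of index $3$ in $N$.
\end{remark}

\subsection{The $\F_p$-cohomology rings and Steenrod operations}

\begin{proof}[Proof of Theorem \ref{thm:un}(2) and (3)]
For $p>n$, part (2) follows from part (1), as there is no $p$-torsion. For $p\le n$ it follows from Theorem \ref{thm:koszul} and Lemma \ref{lem:onto}.

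Let $\theta$ be the second component of the map in (3). If $f\in A_n$ has first component zero, then $f=pg$ with $g\in R_n$, and $\theta(f)=(\tau^*\rho(g)-\rho(g))/t$. This vanishes only if $g$ satisfies (\ref{eq:cong}) at $p$, and then $g\in A_n$. So the map is injective.

The first component is restriction to $B(T\times T)$, which commutes with Steenrod operations. For $\theta$, consider the two maps $B\mathbb T\to Y$ induced by $\varphi$ and $\varphi\tau$. By (\ref{eq:conj}) they become homotopic on $B\Gamma$, which is the sphere bundle of the line bundle with Euler class $pt$. Their stable difference therefore factors through the Thom space of this bundle.

Let $U$ be the Thom class. The resulting stable map sends $f\in A_n$ to a class $Ug$ with $pt\,g=\tau^*\varphi^*f-\varphi^*f$. Modulo $p$ this class is $U\theta(f)$. The total reduced power of $U$ is $U(1+(pt)^{p-1})=U$. Hence $\theta$ commutes with reduced powers.

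We now pass to $Y^X$. By Lemma \ref{lem:onto}, the filtration of $C^*(Y)$ used in Proposition \ref{prop:collapse} is the one by truncations. The spectral sequence there is then the Eilenberg--Moore spectral sequence, reindexed by d\'ecalage; see \cite[1.3.3--1.3.4]{Deligne} and \cite[\S6]{Levine}. By \cite{Rector}, the reduced powers preserve the Eilenberg--Moore filtration, and on its quotients they agree with the operations induced on $\Tor$.

They also commute with $\psi$ and raise degrees by multiples of $2(p-1)$. Comparing eigenvalues shows that they preserve each summand $\cT_i$, so there are no terms of lower filtration. Likewise the Bockstein preserves $F_m$, commutes with $\psi$, and induces the algebraic Bockstein on the quotients. It is therefore the algebraic Bockstein $\cT_i^{2m}\to\cT_{i-1}^{2m}$.
\end{proof}

\begin{remark}
As an example take $n=3$, $p=2$ and $E=\Ecom SU(3)$. We have $\theta(2\pi_{1,1})=t$ and $\theta(2\pi_{1,2})=t^2$, so $\mathrm{Sq}^2(2\pi_{1,1})=2\pi_{1,2}$ in $A_3/2$. The group $H^6(E;\Z_{(2)})$ is the kernel of $R/(b,c)R\to M/(b,c)M$ in degree $6$, and $\pi_{1,2}$ maps to $v^2x\ne0$. So $2\pi_{1,2}$ is not divisible by $2$ in this group. Hence $\mathrm{Sq}^2$ is nonzero on $H^4(E;\F_2)$, in contrast with the case of $SU(2)$.

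Since $E$ is $3$-connected, a minimal cell structure on it has $6$-skeleton $\Sigma^2\mathbb{CP}^2\vee S^6$. This complex has $\pi_5=0$, and its $\pi_6\cong\Z^2$ injects into homology. As $H_6(E)\cong\Z^2$, the $7$-cells do not change $\pi_6$. The splitting $\pi_*(\Bcom G)\cong\pi_*(\Ecom G)\oplus\pi_*(BG)$ of \cite[Theorem 6.3]{ACT} now gives
\[
\pi_5(\Bcom SU(3))=0,\qquad\pi_6(\Bcom SU(3))\cong\Z^3.
\]
\end{remark}

\end{document}
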